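\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ord}{{\rm ord}}

\begin{document}

\title{Rigidity of rational maps between locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rigidity theorem of Margulis and Mok from orbifold maps to rational maps.
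For all but finitely many irreducible congruence quotients $Y$ of a given bounded symmetric domain of dimension $\geq2$,
there is a proper closed subset $Z\subset Y$ such that every non-constant rational map to $Y$
from an irreducible locally symmetric variety of rank $\geq2$ either has image in $Z$ or is a totally geodesic morphism.
The map need not be dominant, and $Z$ does not depend on the source.
For Siegel modular varieties of explicitly large level, $Z$ is empty.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

The rigidity of holomorphic maps from locally symmetric varieties of higher rank
goes back to the superrigidity theorem of Margulis \cite{Mar} and the metric rigidity theorem of Mok \cite{Mok} and To \cite{To}:
such a map to another locally symmetric variety is totally geodesic.
This serves as a model for rigidity problems on moduli spaces and period maps, see \cite{Fa}, \cite{D-S-S}.
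These results concern maps of \textit{orbifolds}.
Their proofs begin with a homomorphism of lattices or with the pullback of a metric, and a rational map provides neither.
It may send a divisor into the cusps or the branch locus of the target,
and then one only has a representation of the fundamental group of the complement of an unknown divisor.
As far as we know, it has remained open whether rigidity holds for rational maps.
In this article we prove that it does, apart from two kinds of exceptions which are both unavoidable.

Let ${\D}$ be a bounded symmetric domain of dimension $n\geq2$ and $\Gamma<{\Aut}({\D})$ be an irreducible arithmetic lattice,
possibly with torsion.
The quotient $Y=\Gamma\backslash{\D}$ is a quasi-projective variety.
By a \textit{variety of higher rank} we mean a quotient $X=\Lambda\backslash{\B}$,
where ${\B}$ is any bounded symmetric domain of rank $\geq2$ and $\Lambda<{\Aut}({\B})$ is any irreducible lattice.
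Hilbert and Siegel modular varieties of dimension $\geq2$ and orthogonal modular varieties of dimension $\geq3$ are examples.
We call a rational map $X\dashrightarrow Y$ \textit{modular}
if it is induced by a totally geodesic holomorphic embedding ${\B}\to{\D}$.
In particular, a modular map is defined everywhere on $X$.

\begin{theorem}\label{main}
Fix ${\D}$, and let $\Gamma$ range over the irreducible congruence lattices in ${\Aut}({\D})$.
With the exception of finitely many conjugacy classes of $\Gamma$,
there is a Zariski closed subset $Z\subsetneq Y$ such that
every non-constant rational map from a variety of higher rank to $Y$ is modular or has image in $Z$.
If no factor of ${\D}$ has rank $1$, the word ``congruence'' can be omitted.
\end{theorem}

Here $\Gamma$ is called irreducible, or congruence, if its intersection with the identity component of ${\Aut}({\D})$ is so.
At a very general point the conclusion takes the following form.

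\begin{corollary}\label{cor:generic}
Let $Y$ be non-exceptional in Theorem \ref{main}, and let $y\in Y-Z$ be Hodge generic.
If a subvariety of positive dimension through $y$ is dominated by a variety of higher rank,
then it is $Y$ itself, and the dominant map is induced by an isomorphism ${\B}\simeq{\D}$.
\end{corollary}

Exceptional lattices exist, because some $Y$ are unirational.
The subset $Z$ is also necessary.
For instance, the theorem applies to the moduli space of quasi-polarized $K3$ surfaces of any sufficiently large degree,
and this space contains a unirational divisor of elliptic $K3$ surfaces with a section.
The rank condition cannot simply be dropped, since every curve is birational to a quotient of the disc.

We deduce Theorem \ref{main} from an effective criterion.
In \S \ref{ssec:order} we attach to a cusp form $F$ a number $\sigma(F)$,
the least vanishing order of $F$ on discs through the cusps and the branch locus, divided by the weight.

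\begin{theorem}\label{criterion}
Let $F\ne0$ be a cusp form for $\Gamma$ with
\begin{equation*}
\sigma(F) > n^2\dim{\Aut}({\D}).
\end{equation*}
Then every non-constant rational map from a variety of higher rank to $Y$ is modular or has image in the zero locus of $F$.
\end{theorem}

\begin{corollary}\label{cor:Siegel}
Let $g\geq2$ and $\ell>3g^3(g+1)(2g+1)$.
Then every non-constant rational map from a variety of higher rank
to the Siegel modular variety $\mathcal{A}_g(\ell)$ of full level $\ell$ is modular.
\end{corollary}

The closest earlier results on this side are the hyperbolicity theorems
of Nadel \cite{Na}, Hwang--To \cite{H-T} and Brunebarbe \cite{Br} at high level,
and of Cadorel--Rousseau--Taji \cite{C-R-T} in the presence of torsion.
They restrict the subvarieties of $Y$ by forcing them to be hyperbolic or of general type.
Our sources $X$ may have both properties, and arbitrarily large volume.

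Theorem \ref{criterion} is proved in \S \ref{sec:absence}.
A rational map defines a variation of Hodge structure outside a divisor $P\subset X$,
and we estimate the degree of a Hodge bundle of its ramified part from both sides by multiples of $\deg P$.
The lower bound comes from $F$.
The upper bound, which is the main new point and is prepared in \S \ref{sec:stability},
is an inequality of Arakelov type \textit{in which the canonical class of $X$ does not appear}.
To obtain it we differentiate only along Mok's minimal discs.
They form a foliation whose canonical bundle is not big,
a fact used by Diverio--Rousseau \cite{D-R} in their study of the Green--Griffiths locus.
The two bounds are incompatible unless $P$ is empty.

In \S \ref{sec:finiteness} we construct $F$ whenever the thin part of $Y$ has small relative volume.
Theorem \ref{main} then follows from the convergence theorems of
Ab\'ert et al.\ \cite{ABB} and Fr\k{a}czyk--Hurtado--Raimbault \cite{F-H-R}.
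Because of this last step, we do not obtain an effective list of the exceptions.
Finiteness theorems based on the smallness of the branch divisor were proved for orthogonal groups
by Ma \cite{Ma1}, \cite{Ma2}, and Li--Wang \cite{L-W} have applied \cite{ABB} in that context.

In \S \ref{sec:reduction} we fix notation and reduce the problem to the vanishing of $P$.


\section{Preliminary reductions}\label{sec:reduction}

\subsection{Vanishing orders}\label{ssec:order}

Let ${\g}$ be the Lie algebra of ${\Aut}({\D})$.
A modular form of weight $k$ is a $\Gamma$-invariant holomorphic section $F$ of $K_{\D}^{\otimes k}$.
We write $\|F\|$ for its pointwise invariant norm and $\omega$ for the Chern form of $K_{\D}$, which is a K\"ahler form.
We normalize $dd^c$ by $dd^c\log|t|^2=\delta_0$, so that $dd^c\log\|F\|^2\geq-k\omega$ when $F\neq0$.

Let $Y^*$ be the Baily--Borel compactification \cite{B-B}.
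For $k$ sufficiently divisible, the forms of weight $k$ are the sections of an ample line bundle $A_k$ on $Y^*$,
and $A_k^n=k^n\int_Y\omega^n$ by \cite{Mu}.
A form $F$ is a cusp form if $\|F\|$ is bounded, or equivalently if a power of $F$ vanishes on the boundary of $Y^*$.

By a \textit{disc} we mean a holomorphic map $f:{\HH}\to{\D}$ from the upper half plane,
together with an element $\gamma\in\Gamma$ such that $f(\tau+1)=\gamma f(\tau)$.
It is \textit{ramified} if $\gamma\ne1$.
Put $t=e^{2\pi i\tau}$.
By Borel's extension theorem \cite{Bo}, applied to a neat subgroup and a root of $t$,
$f$ induces a holomorphic map from $\{|t|<1\}$ to $Y^*$.
If $F^b$ is a section of $A_{kb}$, we define ${\ord}_f(F)\in{\Q}\cup\{\infty\}$
as $1/b$ times the order at $t=0$ of its pullback.
The invariant metric has at worst logarithmic singularities (\cite{Mu} \S 3).
Hence, when this order is finite,
\begin{equation}\label{eqn:order}
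\|F(f(\tau))\| = |t|^{{\ord}_f(F)+o(1)} \qquad (t\to0).
\end{equation}
For $F$ of weight $k>0$ we set
\begin{equation*}
\sigma(F) = \inf \{ \, {\ord}_f(F)/k \; | \; f \textrm{ is a ramified disc} \, \}.
\end{equation*}
Constant discs are allowed.
Thus a form with $\sigma(F)>0$ vanishes on the branch locus of ${\D}\to Y$.

\subsection{The discriminant}\label{ssec:discriminant}

Let $X=\Lambda\backslash{\B}$ be of higher rank.
The lattice $\Lambda$ is arithmetic by \cite{Mar}.
Our assertions are unchanged by passing to a finite-index subgroup,
so from now on $\Lambda$ is neat and contained in the identity component ${\Aut}({\B})^{\circ}$.

Let $\varphi:X\dashrightarrow Y$ be a rational map whose image is not contained in the branch locus.
Over a Zariski open set of $X$ it has a monodromy representation with values in $\Gamma$.
We define the \textit{discriminant} $P\subset X$ of $\varphi$
as the union of the prime divisors around which the monodromy is nontrivial.
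Put $\pi=\pi_1(X-P)$.
Since ${\D}$ can be realized as a bounded convex domain,
Riemann's extension theorem gives a homomorphism $\rho:\pi\to\Gamma$ and a $\rho$-equivariant holomorphic map
$\tilde{\varphi}$ from the universal cover of $X-P$ to ${\D}$ which lifts $\varphi$.

For $z\in{\D}$ let $H_z\in{\g}$ be the central element of the isotropy algebra
that acts on the tangent space by the complex structure.
The elements $H_{\tilde{\varphi}(x)}$ make ${\g}$ a polarized variation of Hodge structure on $X-P$
of type $(1, -1)$, $(0, 0)$, $(-1, 1)$.
Over a finite \'etale cover it is a direct summand of an integral variation,
so its local monodromies are quasi-unipotent.
Let $M\subset{\Aut}({\g})$ be the Zariski closure of $\rho(\pi)$, ${\m}\subset{\g}$ its Lie algebra,
and $M^{\circ}$ its identity component as a Lie group.
By the theorem of Deligne and Andr\'e \cite{An},
the connected algebraic monodromy group of the integral variation is normal in the derived generic Mumford--Tate group.
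We use the following standard consequences (see \cite{Moo} \S 3).
\begin{itemize}
\item ${\m}$ is semisimple, and $\tilde{\varphi}$ takes values in a single $M^{\circ}$-orbit ${\D}_M\subset{\D}$.
\item For $z\in{\D}_M$ the element $H_z$ normalizes ${\m}$, and hence every ideal of ${\m}$.
\end{itemize}
In particular, ${\D}_M$ is a totally geodesic complex submanifold of ${\D}$.

The next lemma is the classical rigidity theorem.
We recall a proof which covers reducible ${\B}$.

\begin{lemma}\label{lem:classical}
If $\varphi$ is non-constant and $P=\emptyset$,
then $\tilde{\varphi}$ is a totally geodesic isomorphism ${\B}\to{\D}_M$.
In particular, $\varphi$ is modular.
\end{lemma}

\begin{proof}
After shrinking $\Lambda=\pi$, we have a homomorphism $\Lambda\to{\Aut}({\D}_M)^{\circ}$ with discrete and Zariski dense image.
By superrigidity \cite{Mar} it extends to a surjection from ${\Aut}({\B})^{\circ}$.
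This is an isomorphism, because $\Lambda$ is dense in every proper quotient of ${\Aut}({\B})^{\circ}$.
Hence there is an equivariant totally geodesic diffeomorphism $\varphi_0:{\B}\to{\D}_M$.

Both $\tilde{\varphi}$ and $\varphi_0$ are harmonic, and both are Lipschitz, the former by the Schwarz lemma.
So $u=(1+{\rm dist}(\tilde{\varphi}, \varphi_0)^2)^{1/2}$ is a subharmonic function on $X$ with bounded gradient.
As $X$ is complete and of finite volume, $u$ is harmonic (\cite{Ya}).
Suppose that $\tilde{\varphi}(x)\ne\varphi_0(x)$.
By the second variation formula, every vector in the image of $d\varphi_0$ at $x$
then extends to a parallel Jacobi field along the geodesic joining these two points.
Since $d\varphi_0$ is surjective, this contradicts the negativity of the Ricci curvature of ${\D}_M$.
\end{proof}


\section{Stability in higher rank}\label{sec:stability}

In this section we consider only $X$.
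Let $d=\dim X$ and let $\bar{X}$ be a smooth projective toroidal compactification with normal crossing boundary $\Delta$.
The class $L=K_{\bar{X}}+\Delta$ is the pullback of an ample class on the Baily--Borel compactification $X^*$,
and $X^*-X$ has codimension $\geq2$.
Therefore intersection with $L^{d-1}$ defines the degree of divisors and coherent sheaves on $X$.
We write $\mu=\deg/{\rm rank}$.

Let $P\subset X$ be a reduced divisor, and let $N$ be the normal subgroup of $\pi=\pi_1(X-P)$
generated by the meridians of the components of $P$.
A complex representation $V$ of $\pi$ defines an algebraic flat bundle on $X-P$ with regular singularities \cite{De}.
We extend it over the smooth locus of $P$ with logarithmic poles,
the eigenvalues of the residues having real part in $[0, 1)$,
and then to a reflexive sheaf ${\V}$ on $X$.
We call ${\V}$ the Deligne extension.
We have $\nabla{\V}\subset{\V}\otimes\Omega_X^1(P)$, and $\mu({\V})\leq0$ by the residue formula.

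\begin{proposition}\label{prop:stability}
Let $V$ be an irreducible representation of $\pi$ of dimension $r$ which has only finitely many $N$-invariant subspaces.
Then every nonzero coherent subsheaf ${\U}\subset{\V}$ satisfies
\begin{equation*}
\mu({\U}) \leq \mu({\V})+(r-1)\deg P.
\end{equation*}
\end{proposition}

Some condition on $N$ is necessary, as the Hodge bundles on $X$ show in the case $P=\emptyset$.

\subsection{Characteristic foliations}

Let ${\B}={\B}_1\times\cdots\times{\B}_h$ be the decomposition into irreducible domains, and $d_i=\dim{\B}_i$.
We use Mumford's canonical extension of automorphic vector bundles (\cite{Mu} \S 1 and \S 3).
It is compatible with tensor operations and takes $\Omega_X^1$ to $\Omega^1_{\bar{X}}(\log\Delta)$.
Polynomials in the Chern classes of the extended bundles are represented, as currents on $\bar{X}$,
by the corresponding invariant forms.
The invariant metric on $\Omega^1_{\bar{X}}(\log\Delta)$ is semipositive with logarithmic singularities,
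so this bundle is nef.

It follows that $L=\sum L_i$, where $L_i$ is the nef class given by $K_{{\B}_i}$, and that $L_i^{d_i+1}=0$.
Hence $L^{d-1}$ is a linear combination, with positive coefficients, of the classes
\begin{equation*}
\eta_j = L_j^{d_j-1}\prod_{i\ne j}L_i^{d_i}, \qquad 1\leq j\leq h.
\end{equation*}
Each component of $\Delta$ has degree $0$ on $L^{d-1}$, and therefore on every $\eta_j$.

We recall the characteristic bundle of the factor ${\B}_i$ from \cite{Mok} Chapter 6 (see also \cite{D-R}).
The minimal discs of ${\B}_i$ are its intersections with the lines of the compact dual.
Their tangent directions at a point form the closed orbit of the complexified isotropy group
in the projectivized tangent space of ${\B}_i$, and they span this space.
These orbits form a fibre bundle $p:S_i\to X$.
By canonical extension it extends to a smooth projective fibre bundle $p:\bar{S}_i\to\bar{X}$,
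on which $\xi=c_1({\OO}(1))$ is nef.
There is exactly one minimal disc in each such direction.
Hence the tangential lifts of the minimal discs, with the coordinates in the other factors kept constant,
form a nonsingular holomorphic foliation $\mathcal{F}$ of $S_i$ by curves, with tangent bundle ${\OO}(-1)$.
This foliation is algebraic.
Indeed, it is given by a holomorphic section of the algebraic bundle $p_*(T_{S_i}(1))$ on $X$,
and $X^*-X$ has codimension $\geq2$ in the normal projective variety $X^*$.

\begin{lemma}\label{lem:null class}
For each $j$ there are an index $i$ and a curve class $\nu$ on $\bar{S}_i$, which is a product of nef divisor classes,
such that $\xi\cdot\nu=0$ and $p_*\nu=\eta_j$.
\end{lemma}

\begin{proof}
It suffices to obtain the last equality up to a positive factor.
Let $\Theta\geq0$ be the invariant Chern form of ${\OO}(1)$.
The class $p_*(\xi^a)$ is a universal polynomial in Chern classes of extended automorphic bundles,
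and so is represented by the fibre integral $p_*(\Theta^a)$.

Suppose first that $h\geq2$.
Take any $i\ne j$, let $b$ be the fibre dimension of $S_i$, and put $\nu=\xi^b\cdot p^*\eta_j$.
Then $p_*\nu$ is a positive multiple of $\eta_j$.
The $(1, 1)$-form $p_*(\Theta^{b+1})$ is pulled back from ${\B}_i$, and $\eta_j$ contains the factor $L_i^{d_i}$.
Hence $\xi\cdot\nu=0$.

Suppose next that $h=1$.
The form $\Theta$ is positive on the fibres.
Its kernel at a direction $[\alpha]$ projects isomorphically onto the space of tangent vectors $v$
for which the bisectional curvature $R(\alpha, \bar{\alpha}, v, \bar{v})$ vanishes.
This space has constant dimension $q$, and $q\geq1$ because ${\B}$ has rank $\geq2$ (\cite{Mok} Chapter 6).
Let $a=\dim S_1-q$ and put $\nu=\xi^a\cdot p^*L^{q-1}$.
Since $\Theta^{a+1}=0$, we have $\xi\cdot\nu=0$.
If $\omega_{\B}$ is the Chern form of $L$, the class $p_*\nu$ is represented by the invariant form
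$p_*(\Theta^a)\wedge\omega_{\B}^{q-1}$.
As ${\B}$ is irreducible, this form is a multiple of $\omega_{\B}^{d-1}$.
The multiple is positive because $\Theta^a\wedge p^*\omega_{\B}^q>0$.
\end{proof}

\subsection{Horizontal subsheaves}

Let $S$ be one of the $S_i$.
Differentiation along $\mathcal{F}$ gives an operator
\begin{equation*}
\nabla_{\mathcal{F}} : p^*{\V}\to p^*{\V}\otimes{\OO}(1)\otimes{\OO}(p^*P).
\end{equation*}
For a subsheaf ${\W}\subset p^*{\V}$ it induces an ${\OO}_S$-linear map
\begin{equation}\label{eqn:second fundamental form}
{\W}\to(p^*{\V}/{\W})\otimes{\OO}(1)\otimes{\OO}(p^*P).
\end{equation}

\begin{lemma}\label{lem:horizontal}
Let $V$ be as in Proposition \ref{prop:stability}.
If ${\W}$ is saturated and $0<{\rm rank}\,{\W}<r$, then the map \eqref{eqn:second fundamental form} is nonzero.
\end{lemma}

\begin{proof}
The sheaf ${\W}$ is a subbundle outside a closed set $\Sigma\subset S$ of codimension $\geq2$.
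Let $\tilde{S}$ be the pullback of $S-\Sigma$ to the universal cover of $X-P$.
It is connected, and ${\W}$ defines a $\pi$-equivariant holomorphic map $w$ from $\tilde{S}$ to a Grassmannian of $V$.
Assume that \eqref{eqn:second fundamental form} vanishes.
Then $w$ is constant along the leaves of $\mathcal{F}$.

Let $P_0$ be a component of $P$.
We claim that $\mathcal{F}$ is generically transverse to $p^{-1}(P_0)$.
Otherwise $P_0$ is tangent to all minimal discs of ${\B}_i$ through its smooth points, and so to the whole factor ${\B}_i$.
This is absurd if $h=1$.
If $h\geq2$, the inverse image of $P_0$ in ${\B}$ would be the product of ${\B}_i$ with a divisor of $\prod_{j\ne i}{\B}_j$.
This divisor would be invariant under the image of $\Lambda$, which is dense in $\prod_{j\ne i}{\Aut}({\B}_j)^{\circ}$.
The claim follows.

Near a general point of $p^{-1}(P_0)$ we can thus take a polydisc disjoint from $\Sigma$, with coordinates $(t, y)$,
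in which $p^{-1}(P)$ is defined by $t=0$ and the leaves by $y={\rm const}$.
The universal cover of the part $t\ne0$ maps onto an open subset of $\tilde{S}$.
For $s$ in this subset, the points $s$ and $\gamma s$ lie on the same leaf, where $\gamma\in\pi$ is a fixed meridian of $P_0$.
Therefore
\begin{equation*}
\gamma\, w(s) = w(\gamma s) = w(s).
\end{equation*}
By analytic continuation this holds for every $s\in\tilde{S}$.
By equivariance it then holds for every conjugate of $\gamma$.
As $P_0$ was arbitrary, each subspace $w(s)$ is $N$-invariant.
There are only finitely many such subspaces, so $w$ is constant.
Its value is $\pi$-invariant, contrary to the irreducibility of $V$.
\end{proof}

We can now bound the gaps in a Harder--Narasimhan filtration by means of \eqref{eqn:second fundamental form}.
This step is a familiar one for connections on curves (cf.~\cite{L-L}).

\begin{proof}[Proof of Proposition \ref{prop:stability}]
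It suffices to prove the inequality with $L^{d-1}$ replaced by each $\eta_j$.
Take $\bar{S}=\bar{S}_i$ and $\nu$ from Lemma \ref{lem:null class},
and extend ${\U}\subset{\V}$ to torsion-free sheaves on $\bar{X}$.
Since $\nu$ is movable, there is a Harder--Narasimhan filtration
\begin{equation*}
0={\W}_0\subset{\W}_1\subset\cdots\subset{\W}_m=p^*{\V}
\end{equation*}
with respect to $\nu$ (\cite{G-K-P}).
Its graded pieces are torsion-free and semistable, of slopes $\mu_1>\cdots>\mu_m$.
For $0<a<m$, Lemma \ref{lem:horizontal} gives a nonzero homomorphism
\begin{equation*}
{\W}_a\to(p^*{\V}/{\W}_a)\otimes{\OO}(1)\otimes p^*{\OO}(\bar{P}+l\Delta)
\end{equation*}
on $\bar{S}$, for some integer $l$.
The minimal slope of its source cannot exceed the maximal slope of its target.
Since $\xi\cdot\nu=0$ and $\Delta\cdot\eta_j=0$, this means that
$\mu_a\leq\mu_{a+1}+\bar{P}\cdot\eta_j$.
Hence $\mu_1\leq\mu_m+(r-1)\bar{P}\cdot\eta_j$.
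Finally, the $\eta_j$-slope of ${\U}$ is the $\nu$-slope of $p^*{\U}$, which is at most $\mu_1$,
while the $\eta_j$-slope of ${\V}$ is at least $\mu_m$.
\end{proof}


\section{Absence of the discriminant}\label{sec:absence}

In this section we prove Theorem \ref{criterion} and Corollary \ref{cor:Siegel}.
Let $F$ be a cusp form of weight $k$ with $\sigma(F)>0$,
and let $\varphi:X\dashrightarrow Y$ be a rational map whose image is not contained in the zero locus of $F$.
Then \S \ref{ssec:discriminant} applies to $\varphi$, and we keep its notation.

We first separate the ramified part of $\varphi$.
Let $N\subset\pi$ be as in \S \ref{sec:stability}, and let $M_2$ be the Zariski closure of $\rho(N)$.
Its Lie algebra ${\m}_2$ is an ideal of ${\m}$, and we write ${\m}={\m}_1\oplus{\m}_2$ with ${\m}_1$ the complementary ideal.
Both ideals are stable under $\rho(\pi)$.
Accordingly we have a decomposition
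\begin{equation*}
{\D}_M={\D}_1\times{\D}_2, \qquad \tilde{\varphi}=(\varphi_1, \varphi_2),
\end{equation*}
which is a product of K\"ahler manifolds for $\omega$ and is preserved by $\rho(\pi)$.
Either factor may be a point.
By connectedness, the commutator of an element of $M^{\circ}$ with an element of $M_2$ lies in the identity component of $M_2$.
So $\rho(N)$ acts trivially on ${\m}/{\m}_2\simeq{\m}_1$.
Its action on ${\D}_1$ thus commutes with ${\Aut}({\D}_1)^{\circ}$, which implies that
\begin{equation}\label{eqn:trivial action}
\rho(N) \textrm{ acts trivially on } {\D}_1.
\end{equation}

Let $C\subset X^*$ be a general complete intersection curve for a very ample multiple of $L$.
It is smooth and contained in $X$, meets $P$ transversally,
and $F$ does not vanish identically on its image.
We put
\begin{equation*}
\delta=\#(C\cap P), \qquad e=\int_{C-P}\varphi_2^*(\omega|_{{\D}_2}).
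\end{equation*}

\begin{lemma}\label{lem:upper}
We have $e\leq n^2\dim{\g}\cdot\delta$.
\end{lemma}

\begin{proof}
An $N$-invariant subspace of ${\m}_2\otimes{\C}$ is invariant under $M_2$, and hence is an ideal.
There are only finitely many ideals.
The group $\pi$ permutes the simple ones, and the sum over each orbit is an irreducible representation.
So ${\m}_2\otimes{\C}$ is a direct sum of representations of dimension $\leq\dim{\g}$
to which Proposition \ref{prop:stability} applies.
Hence every nonzero subsheaf of its Deligne extension has slope at most $(\dim{\g}-1)\deg P$.

Now ${\m}_2$ is a variation of Hodge structure.
Its Hodge bundle $\mathcal{E}$ of type $(1, -1)$ is $\varphi_2^*\Omega^1_{{\D}_2}$, of rank $\leq n$.
By \cite{Sc}, $\mathcal{E}$ is algebraic.
Its saturation $\bar{\mathcal{E}}$ in the Deligne extension therefore satisfies
\begin{equation*}
\deg(\bar{\mathcal{E}}|_C)\leq n(\dim{\g}-1)\delta.
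\end{equation*}
The first Chern form of $\mathcal{E}$ is $\varphi_2^*\omega_2$, where $\omega_2$ is the Chern form of $K_{{\D}_2}$.
Its integral over $C-P$ is the parabolic degree (\cite{Pe}).
This is $\deg(\bar{\mathcal{E}}|_C)$ plus, for each point of $C\cap P$,
a sum of ${\rm rank}\,\mathcal{E}$ eigenvalues of the residue.
These eigenvalues lie in $[0, 1)$, so
\begin{equation*}
\int_{C-P}\varphi_2^*\omega_2\leq n\dim{\g}\cdot\delta.
\end{equation*}

It remains to check that $\omega|_{{\D}_2}\leq n\,\omega_2$.
The two metrics are given, up to the same constant, by the Killing forms $\kappa$ of ${\g}$ and of ${\m}_2$.
Let $\mathfrak{s}$ be a noncompact simple ideal of ${\m}_2$, and write $\kappa_{\g}|_{\mathfrak{s}}=c\,\kappa_{\mathfrak{s}}$.
For $z\in{\D}_M$, the element $H_z$ acts on $\mathfrak{s}$ as ${\rm ad}(H)$ for some $H\in\mathfrak{s}$.
Then $H_z-H$ centralizes $\mathfrak{s}$, and so is orthogonal to $H$.
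Both $H$ and $H_z$ lie in the isotropy algebra of $z$, where $\kappa_{\g}$ is negative-definite.
Hence $|\kappa_{\g}(H, H)|\leq|\kappa_{\g}(H_z, H_z)|=2n$.
On the other hand, $|\kappa_{\mathfrak{s}}(H, H)|$ is twice the dimension of the domain of $\mathfrak{s}$.
Thus $c\leq n$.
\end{proof}

For the opposite inequality we compare the vanishing order of $F$ with its weight by restriction to a curve,
as is done for reflective forms in \cite{Ma1}.
Here we must also eliminate the contribution of $\varphi_1$, which is not controlled by $\delta$.

\begin{lemma}\label{lem:lower}
If $\delta>0$, then $e\geq\sigma(F)\cdot\delta$.
\end{lemma}

\begin{proof}
Since $\|F\|$ is bounded and $\Gamma$-invariant, the expression
\begin{equation*}
\sup_{z_1\in{\D}_1}\log\|F(z_1, \varphi_2(x))\|^2
\end{equation*}
defines a function of $x\in C-P$ which is bounded above and not identically $-\infty$.
Let $u$ be its upper semicontinuous regularization.
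Writing $\theta=\varphi_2^*(\omega|_{{\D}_2})$, we have $dd^cu+k\theta\geq0$ on $C-P$.

Take a coordinate disc $|t|<1$ on $C$ which meets $P$ only at $t=0$.
The local monodromy $\gamma\in\rho(N)$ is nontrivial by the definition of $P$.
By \eqref{eqn:trivial action}, the map $f(\tau)=(z_1, \varphi_2(\tau))$ is a ramified disc for \textit{every} $z_1\in{\D}_1$.
Put $\lambda=\log(-\log|t|^2)$, so that $-dd^c\lambda$ is the Poincar\'e form of the punctured disc.
By the Schwarz lemma, $k\theta\leq-c\,dd^c\lambda$ for some $c>0$.
Fix $0<m<k\sigma(F)$.
The function
\begin{equation*}
\log\|F\circ f\|^2-c\lambda-m\log|t|^2
\end{equation*}
is subharmonic on the punctured disc, and tends to $-\infty$ at the origin by \eqref{eqn:order}.
On the circle $|t|=1/2$ it has an upper bound independent of $z_1$.
By the maximum principle we obtain
\begin{equation*}
u\leq m\log|t|^2+c\lambda+O(1) \qquad (0<|t|<1/2).
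\end{equation*}
Hence $dd^cu+k\theta$ is a positive measure on all of $C$, with mass at least $m$ at each point of $C\cap P$.
Its total mass is $ke$, so $ke\geq m\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $\sigma(F)>n^2\dim{\g}$, Lemmas \ref{lem:upper} and \ref{lem:lower} force $\delta=0$.
Since $C$ meets every divisor of $X$, we have $P=\emptyset$.
Then we can apply Lemma \ref{lem:classical}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Siegel}]
Choose a point in the image of the given map, and let $\varepsilon>0$.
By Weissauer \cite{We} (see also \cite{SB}),
there is a Siegel cusp form $F$ of level $1$ which does not vanish at this point and
whose classical weight $a$ and vanishing order $b$ satisfy $a<(12+\varepsilon)b$.
Here $b$ is the least value of ${}^tvTv$, for $0\ne v\in{\Z}^g$ and $T$ the index of a nonzero Fourier coefficient.
After taking a power, $F$ has weight $a/(g+1)$ in our sense.

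Let $f$ be a ramified disc for level $\ell$.
Its monodromy is unipotent.
After a translation by ${\rm Sp}_{2g}({\Z})$ we thus have $f(\tau)=\ell\tau B+f_0(t)$,
where $B\ne0$ is an integral positive semidefinite matrix and $f_0$ is holomorphic at $t=0$.
By the inequality of Barnes--Cohn \cite{B-C}, ${\rm tr}(TB)$ is at least the minimum of $T$, hence at least $b$.
The Fourier expansion now shows that ${\ord}_f(F)\geq\ell b$.
Therefore $\sigma(F)\geq\ell(g+1)/(12+\varepsilon)$.
For small $\varepsilon$ this exceeds $n^2\dim{\g}=g^3(g+1)^2(2g+1)/4$.
\end{proof}


\section{Finiteness for each domain}\label{sec:finiteness}

A point $z\in{\D}$ is called $R$-thick if ${\rm dist}(z, \gamma z)>R$ for all $1\ne\gamma\in\Gamma$.
The image of the remaining points is the $R$-thin part of $Y$.
In this section we prove the following, and then deduce Theorem \ref{main}.

\begin{proposition}\label{prop:cusp form}
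For every $\sigma>0$ there are $R, \varepsilon>0$, depending only on ${\D}$ and $\sigma$, with the following property.
If the $R$-thin part of $Y$ has volume at most $\varepsilon\,{\rm vol}(Y)$,
then $\Gamma$ has a cusp form $F\ne0$ with $\sigma(F)>\sigma$.
\end{proposition}

In \S \ref{ssec:Wronskian} we produce forms of a fixed weight which vanish to a fixed order on all ramified discs.
In \S \ref{ssec:volume} we show that they span a linear system of almost maximal degree.
This will imply that the base locus is so small that a large multiple of it can be imposed.

\subsection{Wronskians}\label{ssec:Wronskian}

Let $s_0, \cdots, s_n$ be cusp forms of weight $2$.
Their Wronskian is the determinant with rows $(s_i, \partial_1s_i, \cdots, \partial_ns_i)$, that is,
\begin{equation*}
W = s_0^{n+1}\, d(s_1/s_0)\wedge\cdots\wedge d(s_n/s_0).
\end{equation*}
This is a modular form of weight $w=2n+3$, the Jacobian considered in \cite{A-I}.
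By the Cauchy estimates the covariant derivatives $\nabla s_i$ are bounded, so $W$ is a cusp form.
At a point where $W\ne0$, the $\Gamma$-invariant map $(s_0:\cdots:s_n)$ is locally injective.
Hence $W$ vanishes at the fixed points of all nontrivial elements of $\Gamma$.

\begin{lemma}\label{lem:Wronskian}
We have ${\ord}_f(W)\geq1/2$ for every ramified disc $f$.
\end{lemma}

\begin{proof}
We may assume that $a={\ord}_f(W)<1$, and that $s_0$ has the least order along $f$ among the $s_i$.
This order is finite, and by \eqref{eqn:order} the functions $(s_i/s_0)\circ f$ are holomorphic in $t$ at $t=0$.
Write
\begin{equation*}
W=s_0\,\theta_1\wedge\cdots\wedge\theta_n, \qquad \theta_i=s_0\,d(s_i/s_0)=\nabla s_i-(s_i/s_0)\nabla s_0.
\end{equation*}
The second expression for $\theta_i$ shows that $\|\theta_i\|$ is bounded along $f$ near $t=0$.
The first shows that $\|\theta_i(v)\|$ is bounded there, where $v=df/dt$.
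Contracting $W$ with $v$, we see that $\|W\|\cdot\|v\|$ is bounded.
Thus $\|v\|\leq|t|^{-a+o(1)}$.

Since $a<1$, it follows that $f(\tau)$ converges to a point $z_0\in{\D}$
as ${\rm Im}\,\tau\to\infty$ with $0\leq{\rm Re}\,\tau\leq1$,
and that ${\rm dist}(f(\tau), z_0)\leq|t|^{1-a+o(1)}$.
The point $z_0$ is fixed by the monodromy of $f$, so $W(z_0)=0$.
Hence $\|W\circ f\|\leq|t|^{1-a+o(1)}$, which gives $a\geq1-a$.
\end{proof}

\subsection{The degree of the linear system}\label{ssec:volume}

Choose an orthonormal basis of the space of cusp forms of weight $2$,
and let $W_I$ run over the Wronskians of its subsets with $n+1$ elements.
We use the Harish-Chandra realization of ${\D}$ as a bounded circled domain, and view modular forms as functions.
Outside the common zeros of the $W_I$ we have the semipositive $\Gamma$-invariant form
\begin{equation*}
\Phi=dd^c\log\sum_I|W_I|^2.
\end{equation*}
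The next lemma is a variant of the convergence of Bergman kernels in towers of coverings (cf.~\cite{Ye}).

\begin{lemma}\label{lem:thick}
For every $\varepsilon>0$ there is $R$, independent of $\Gamma$, such that
at every $R$-thick point $\Phi$ is defined and satisfies $\Phi\geq(1-\varepsilon)w\,\omega$.
\end{lemma}

\begin{proof}
Let $\beta(z, \zeta)$ be the Bergman kernel of ${\D}$, so that $\omega=dd^c\log\beta(z, z)$.
The reproducing kernel $\Pi$ of the square-integrable sections of $K_{\D}^{\otimes2}$ is a constant multiple of $\beta^2$.
Since $\beta(z, 0)$ is constant, $\|\Pi(z, 0)\|\,\omega^n$ is a multiple of the Lebesgue measure.
Hence $\int_{\D}\|\Pi(\cdot, \zeta)\|\,\omega^n$ is finite, and it is independent of $\zeta$ by homogeneity.
Consider the Poincar\'e series $\Pi_{\Gamma}=\sum_{\gamma\in\Gamma}\gamma^*\Pi$, where $\gamma$ acts on either one of the variables.
The mean value inequality on small balls around the points of $\Gamma\zeta$ shows that
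this series converges and that $\|\Pi_{\Gamma}(\cdot, \zeta)\|$ is bounded.
As $\Pi$ also reproduces the sections of bounded norm, $\Pi_{\Gamma}$ is the reproducing kernel of the cusp forms of weight $2$.
By the Cauchy--Binet formula,
\begin{equation}\label{eqn:Gram}
\sum_I|W_I(z)|^2=\det\left(\partial_i\bar{\partial}_j\Pi_{\Gamma}(z, z)\right)_{0\leq i, j\leq n}, \qquad \partial_0={\rm id}.
\end{equation}
With $\Pi$ in place of $\Pi_{\Gamma}$, the right side equals
$\Pi^{n+1}\det(\partial_i\bar{\partial}_j\log\Pi)_{1\leq i,j\leq n}$.
This is a positive multiple of $\beta(z, z)^w$, whose $dd^c\log$ is $w\,\omega$.

After conjugating $\Gamma$, we may assume that the given $R$-thick point is $0$.
Let $R>4$, and let $z, \zeta$ be within distance $1$ of $0$.
The balls of radius $1$ around the points $\gamma z$ with $\gamma\ne1$ are disjoint and have distance $\geq R-3$ from $\zeta$.
The mean value inequality gives
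\begin{equation*}
\|(\Pi_{\Gamma}-\Pi)(z, \zeta)\|\leq c\int_{{\rm dist}(\cdot, \zeta)\geq R-3}\|\Pi(\cdot, \zeta)\|\,\omega^n,
\end{equation*}
with $c$ depending only on ${\D}$.
The right side depends only on $R$ and tends to $0$ as $R\to\infty$.
By the Cauchy estimates, each derivative of $\Pi_{\Gamma}-\Pi$ at $(0, 0)$ also tends to $0$, uniformly in $\Gamma$.
The assertion now follows from \eqref{eqn:Gram}.
\end{proof}

We will use the Diskant inequality of Boucksom--Favre--Jonsson (\cite{B-F-J} Theorem F).
Let $Q, A$ be big and nef classes on a projective variety of dimension $n$,
and let $s$ be the largest number such that $Q-sA$ is pseudo-effective.
Put $x=Q^{n-1}\cdot A/A^n$.
Then
\begin{equation}\label{eqn:Diskant}
\left(x^{1/(n-1)}-s\right)^n\leq x^{n/(n-1)}-Q^n/A^n.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:cusp form}]
Fix an integer $m>2w\sigma$.
Let $\varepsilon>0$ be small, and take $R$ from Lemma \ref{lem:thick}.
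For $b$ sufficiently divisible, the monomials of degree $b$ in the $W_I$ are sections of $A_{bw}$.
Let $\hat{Y}\to Y^*$ be the normalized blow-up of their base ideal.
The pullback $A$ of $A_{bw}$ decomposes as $A=Q+E$, where $Q$ is base point free and $E$ is the fixed divisor.
By Lemma \ref{lem:thick} and our assumption on the thin part,
\begin{equation*}
Q^n=b^n\int\Phi^n\geq(1-\varepsilon)^{n+1}(bw)^n\int_Y\omega^n=(1-\eta)A^n,
\end{equation*}
where the first integral is over the open set of $Y$ on which $\Phi$ is defined, and $\eta=1-(1-\varepsilon)^{n+1}$.
Since $A$ and $Q$ are nef and $E$ is effective, we have $1-\eta\leq x\leq1$.
So \eqref{eqn:Diskant} gives
\begin{equation*}
s\geq(1-\eta)^{1/(n-1)}-\eta^{1/n}.
\end{equation*}
We choose $\varepsilon$, in terms of $n$ and $m$ only, so that this forces $m(1-s)<1$.
Then
\begin{equation*}
A-mE=(1-m(1-s))A+m(Q-sA)
\end{equation*}
is big.
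Hence for some $l>0$ there is a modular form $F\ne0$ of weight $lbw$ whose divisor on $\hat{Y}$ is at least $lmE$.

The form $F$ vanishes on the base locus in $Y^*$.
This locus contains the boundary, so $F$ is a cusp form.
Let $f$ be a ramified disc.
If $f$ lies in the base locus, then ${\ord}_f(F)=\infty$.
Otherwise $f$ lifts to $\hat{Y}$, and by Lemma \ref{lem:Wronskian} the lift meets $E$ at $t=0$ with multiplicity
$b\min_I{\ord}_f(W_I)\geq b/2$.
Thus ${\ord}_f(F)\geq lmb/2$, and we conclude that $\sigma(F)\geq m/2w>\sigma$.
\end{proof}

\subsection{The thin parts}

Put $G={\Aut}({\D})^{\circ}$.
We say that a sequence of lattices \textit{converges to} ${\D}$ if for every $R$
the relative volumes of the $R$-thin parts tend to $0$.
A sequence of pairwise non-conjugate irreducible lattices in $G$ converges to ${\D}$ in each of the following cases:
\begin{itemize}
\item no factor of ${\D}$ has rank $1$ (\cite{ABB} Theorem 1.5);
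\item the lattices are congruence (\cite{F-H-R} Theorem A).
\end{itemize}
We also have to allow elements outside $G$.
A similar point is treated in \cite{L-W} \S 2.

\begin{lemma}\label{lem:components}
Let $\Gamma_i$ be lattices in ${\Aut}({\D})$.
If the sequence $\Gamma_i\cap G$ converges to ${\D}$, then so does $\Gamma_i$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be the distribution of $g\Gamma_ig^{-1}$ for a Haar random $g\in G/(\Gamma_i\cap G)$.
This is a probability measure on the compact space of closed subgroups of ${\Aut}({\D})$, invariant under conjugation by $G$.
Convergence to ${\D}$ means that $\mu_i$ tends to the point mass at the trivial group.
By assumption, any limit $\mu$ of a subsequence is concentrated on subgroups which meet $G$ trivially.
These have order at most $[{\Aut}({\D}):G]$.
Counting their nontrivial elements, we obtain from $\mu$ a finite measure on ${\Aut}({\D})-\{1\}\subset{\rm End}({\g})$,
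invariant under conjugation by $G$.
By Poincar\'e recurrence for unipotent one-parameter subgroups,
this measure is concentrated on the centralizer of $G$, which is trivial.
So the measure is zero, and $\mu$ is the required point mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there are infinitely many pairwise non-conjugate exceptions $\Gamma_i$.
A lattice of $G$ has finite index in its normalizer in ${\Aut}({\D})$.
So, passing to a subsequence, we may assume that the $\Gamma_i\cap G$ are pairwise non-conjugate.
By the above theorems and Lemma \ref{lem:components}, $\Gamma_i$ converges to ${\D}$.
For large $i$, Proposition \ref{prop:cusp form} then provides a cusp form $F\ne0$ for $\Gamma_i$ with $\sigma(F)>n^2\dim{\g}$.
By Theorem \ref{criterion} we can take its zero locus as $Z$, so $\Gamma_i$ is not an exception.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
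With $Z$ chosen as above, the given map has empty discriminant,
and so lifts to an isomorphism ${\B}\to{\D}_M$ by Lemma \ref{lem:classical}.
Let $\mathbf{G}$ be the adjoint ${\Q}$-group defining $\Gamma$.
It is ${\Q}$-simple because $\Gamma$ is irreducible.
As the closure of the image contains $y$, the generic Mumford--Tate group along the image is $\mathbf{G}$.
The connected algebraic monodromy group is a nontrivial normal ${\Q}$-subgroup, and hence equals $\mathbf{G}$.
Therefore ${\m}={\g}$ and ${\D}_M={\D}$.
\end{proof}


\end{document}
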